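\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\def\im{\mathrm{i}}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\def\Q{\mathcal{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bl{{\bf l}}
\def\norma#1{\left\|#1\right\|}
\def\inter#1{\langle#1\rangle}
\newcommand\nqmu[1]{\left\|#1\right\|_{\Q_\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{A short proof of the continuous approximation \\ of breathers in
  DNLS lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bambusi and Penati which
obtains the Sievers-Takeno, Page and hybrid breathers of the one and
two dimensional DNLS lattice from the ground state of the NLS
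equation. Sequences are regarded as step functions, and the breathers
are found by one contraction in $L^2$ around the sampled ground
state. We also show that the error is exactly of second order in the
mesh, both in the energy norm and in the uniform norm.
\end{abstract}

\section{Introduction}
\label{intro}

This paper is concerned with the breathers of the discrete nonlinear
Schr\"odinger (DNLS) equation on a lattice of dimension $n=1,2$ and
small mesh $\mu$. Bambusi and Penati \cite{BP10} proved that the ground
state of the continuous equation (NLS) gives rise to $2^n$ breathers of
prescribed mass, and they estimated the distance between the discrete
and the continuous profiles. The breathers differ by the position of
their centre: a site (Sievers-Takeno mode), the centre of a lattice cell
(Page mode) or, if $n=2$, the midpoint of a bond (two hybrid modes). Our
purpose is to give a simpler proof of their theorem.

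The original proof interpolates sequences by finite elements and
continues a constrained minimum in the energy space. Most of the work
goes into showing that the discrete and the continuous potential
energies are close in the $C^2$ topology on bounded subsets of that
space. This takes one argument for $n=1$ and a longer one for $n=2$.

Here the two energies are never compared. We sample the ground state on
the lattice and insert it in the discrete equation. Sampling commutes
with the nonlinearity, so the error in the equation comes from the
Laplacian alone and is $O(\mu^2)$ by Taylor's formula. We therefore look
for a correction $v$ of size $\mu^2$ in the norm
$\norma v^2=\mu^n\sum|v_\bl|^2$. {\it For so small a correction, the
trivial inequalities}
\[
\sup_\bl|v_\bl|\leq\mu^{-n/2}\norma v,\qquad
\norma{v}_{\rm energy}\leq C\mu^{-1}\norma v
\]
{\it do all that is needed.} The first one controls the nonlinearity, in
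place of the Sobolev inequalities. Together they give both the error
estimates of \cite{BP10}.

What remains is a linear question: the linearized equation, with the
mass constraint, must be invertible uniformly in $\mu$. We settle it by
taking a weak limit. The spectral input is the classical description of
the kernel of the linearized NLS operator, which also underlies the
coercivity used in \cite{BP10}. Both dimensions and all the modes are
treated at once.

We know of no proof, other than the original one, which covers all the
powers considered in \cite{BP10}. For the cubic equation, Jenkinson and
Weinstein \cite{JW16} construct the modes at fixed frequency in
dimension $n\leq3$ and expand them in powers of $\mu^2$. They write the
nonlinearity as a convolution in Fourier space and perform a
Lyapunov-Schmidt reduction between high and low frequencies. For the
cubic equation with $n=1$ see also \cite{BFG13} and \cite{BF19}, which
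deal with stability as well; the latter uses Shannon interpolation and
records the rate $\mu^2$. Variational methods give existence
\cite{Wei99,Her11} and the convergence of discrete ground states to
continuous ones \cite{Cha14}.

The tools we use are known. Deducing existence and convergence from
consistency and linear stability is a standard scheme of numerical
analysis \cite{Kel75}, and so is the use of a small residual to absorb
negative powers of the mesh \cite{Str64}. Uniform invertibility through
weak limits was used for lattice waves by Bates, Chen and Chmaj
\cite{BCC03}. Compactness of step functions through their translates is
familiar from finite volume methods \cite{EGH00}, and the scaling
identity which handles the constraint is found in \cite{Wei85}. The
contribution of this paper is to combine them so that the whole theorem
reduces to one estimate in $L^2$.

The paper is organized as follows. Section \ref{Main} contains the
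statement. Section \ref{IFT} gives the form of the contraction principle
that we need. In Section \ref{breath} we check its assumptions and prove
the theorem; the last subsection, on which that proof does not depend,
determines the exact order of the error.


\section{Main result.}
\label{Main}

Let $n=1,2$ and $\frac12\leq p<\frac2n$, and put $f(s):=|s|^{2p}s$. The
focusing DNLS equation is
\[
\im\dot\psi_\bl=-\frac1{\mu^2}(\Delta_1\psi)_\bl-f(\psi_\bl),\qquad
(\Delta_1\psi)_\bl:=\sum_{j=1}^n(\psi_{\bl+e_j}+\psi_{\bl-e_j}-2\psi_\bl),
\]
where $\bl\in\ZZ^n$ and the $e_j$ are the coordinate vectors. A breather
$e^{-\im\lambda t}\psi_\bl$ of unit mass corresponds to a solution
$(\psi,\lambda)$ of
\begin{equation}
\label{lagrange}
\lambda\psi_\bl=-\frac1{\mu^2}(\Delta_1\psi)_\bl-f(\psi_\bl),\qquad
N_d(\psi):=\mu^n\sum_{\bl\in\ZZ^n}|\psi_\bl|^2=1 .
\end{equation}
Its continuous counterpart is the ground state $\psi_c$, the positive
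radial minimizer of $\int|\nabla\psi|^2-\frac1{p+1}|\psi|^{2p+2}$ on the
unit sphere of $L^2(\RR^n)$. For some $\omega>0$ it satisfies
\begin{equation}
\label{lagrange.c}
-\Delta\psi_c+\omega\psi_c=f(\psi_c),\qquad\int_{\RR^n}\psi_c^2=1 .
\end{equation}

\begin{definition}
We write $\Q_\mu$ for $\ell^2(\ZZ^n,\RR)$ with the energy norm
\begin{equation}
\label{e.Qnorm}
\nqmu\psi^2:=\mu^n\norma\psi_{\ell^2}^2+
\mu^{n-2}\inter{\psi,-\Delta_1\psi}_{\ell^2}.
\end{equation}
For $\sigma\in\{0,\frac12\}^n$ the sampled ground state is
$\Psi^\sigma_\bl:=\psi_c(\mu(\bl+\sigma))$.
\end{definition}

\begin{theorem}[Bambusi and Penati]
\label{main.theo}
For every sufficiently small $\mu$ and every $\sigma\in\{0,\frac12\}^n$,
problem \eqref{lagrange} has a real solution
$(\psi^\sigma,\lambda^\sigma)$ which is even about its centre,
$\psi^\sigma_{-\bl-2\sigma}=\psi^\sigma_\bl$, and satisfies
\begin{equation}
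\label{est}
\nqmu{\psi^\sigma-\Psi^\sigma}\leq C\mu,\qquad
\sup_{\bl\in\ZZ^n}|\psi^\sigma_\bl-\Psi^\sigma_\bl|\leq
C\mu^{\frac32-\frac n2}.
\end{equation}
The $2^n$ sequences $\psi^\sigma$ are distinct, even up to translations.
\end{theorem}

Here and below $C$ and $c$ denote positive constants independent of
$\mu$.

\begin{proposition}
\label{p.sharp}
Any two families of solutions with the properties in Theorem
\ref{main.theo} coincide for small $\mu$. For small $\mu$, each of the
two left hand sides in \eqref{est} lies between $c\mu^2$ and $C\mu^2$.
\end{proposition}

\subsection{Comments.}

\begin{enumerate}
\item Theorem \ref{main.theo} is Theorem 2.1 of \cite{BP10} (we refer to
  the arXiv version). There the symmetry is written
  $\psi_{-\bl}=\psi_\bl$ for all the modes. For $\sigma\neq0$ this has to
  be read as a reflection about the centre of the mode, as in the
  construction of the Page mode in Section 4.1 of that paper. We have
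  also dropped a misprinted square on the scalar product in
  \eqref{e.Qnorm}. Multiplying $\psi^\sigma$ and $\Psi^\sigma$ by
  $e^{-\im\lambda^\sigma t}$ gives the estimates for all times.

\item Whether the exponent $\frac32-\frac n2$ is optimal is left open in
  \cite{BP10}. By Proposition \ref{p.sharp} the optimal exponent is $2$.

\item The proof does not use that $\psi_c$ is a minimizer, and
  $p<\frac2n$ enters only through $p\neq\frac2n$. Hence it applies
  unchanged to $p>\frac2n$, if $\psi_c$ is the positive radial solution
  of \eqref{lagrange.c}. On the other hand, the method of \cite{BP10}
  also shows that the breathers are constrained local minima of the
  energy in their symmetry class. That fact is not part of the theorem
  and is not reproved here.
\end{enumerate}


\section{The contraction principle.}
\label{IFT}

Let $X$ be a Banach space and let $F:X\to X$ have the form
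\begin{equation}
\label{e.F}
F(z)=F_0+Az+R(z),\qquad R(0)=0 .
\end{equation}
We assume the following.
\begin{itemize}
\item[i.] $A$ is a linear isomorphism of $X$ and $\norma{A^{-1}}\leq K$.
\item[ii.] $R$ is Lipschitz with constant $1/(2K)$ on a set $\U$ which
  contains the ball $B:=\{\norma z\leq2K\norma{F_0}\}$.
\end{itemize}

\begin{theorem}
\label{t.a.1}
If {\rm i} and {\rm ii} hold, then $F$ has exactly one zero in $\U$, and
this zero belongs to $B$.
\end{theorem}

\begin{proof}
The zeros of $F$ are the fixed points of $T(z):=-A^{-1}(F_0+R(z))$. This
map has Lipschitz constant $\frac12$ on $\U$, so it has at most one fixed
point there. Since $\norma{T(0)}\leq K\norma{F_0}$, it maps $B$ into
itself, so it has a fixed point in $B$.
\end{proof}


\section{Application to breathers.}
\label{breath}

We use two classical facts on the continuous equation. Let
\[
L:=-\Delta+\omega-f'(\psi_c),\qquad f'(s)=(2p+1)|s|^{2p}.
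\]
\begin{itemize}
\item[(a)] $\psi_c$ is of class $C^2$, and $\psi_c$ and $\nabla\psi_c$
  decay exponentially \cite[Theorem 8.1.1]{Caz03}.
\item[(b)] The kernel of $L$ in $H^2(\RR^n)$ is spanned by
  $\partial_1\psi_c,\dots,\partial_n\psi_c$ (\cite{Wei85,Kwo89}; a short
  proof is in \cite[Lemma 2.1]{CGNT07}).
\end{itemize}
We call a function $v$ even if $v(-x)=v(x)$. By (b), $L$ is injective on
even functions.

Since $\psi_c>0$ and $f$ is smooth on $(0,\infty)$, the function $\psi_c$
is smooth. Its radial profile $q(\rho)$ solves
$q''=-\frac{n-1}\rho q'+\omega q-f(q)$. As $p\geq\frac12$, both $f'$ and
$f''$ are bounded on $(0,\max q]$. So this equation and its first two
derivatives, used for $\rho\geq1$, improve (a) to
\begin{equation}
\label{decay}
|\partial^\alpha\psi_c(x)|\leq Ce^{-a|x|},\qquad|\alpha|\leq4,
\end{equation}
for some $a>0$.

From now on the norm and the scalar product of functions are those of
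$L^2(\RR^n,\RR)$. The function $t^{1/p}\psi_c(tx)$ solves the differential
equation in \eqref{lagrange.c} with $t^2\omega$ in place of $\omega$. Its
derivative at $t=1$ is the even function
$S:=\frac1p\psi_c+x\cdot\nabla\psi_c\in H^2$. Differentiation of the
equation in $t$ and an integration by parts give, respectively,
\begin{equation}
\label{scaling}
LS=-2\omega\psi_c,\qquad\inter{\psi_c,S}=\frac1p-\frac n2\neq0 .
\end{equation}

\subsection{The equation for the correction.}

Fix $\sigma$, let $\mu\leq1$, and let $T_\bl$ be the cube of side $\mu$
centred at $x_\bl:=\mu(\bl+\sigma)$. We identify a sequence $v_\bl$ with the
step function equal to $v_\bl$ on $T_\bl$. Then $N_d(v)=\norma v^2$, and
the symmetry $v_{-\bl-2\sigma}=v_\bl$ says that $v$ is even. Let
$\E_\mu\subset L^2(\RR^n,\RR)$ be the closed subspace of these even step
functions. It contains $\Psi:=\Psi^\sigma$, and \eqref{decay} gives
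\begin{equation}
\label{e.Psi}
0<\Psi(x)\leq Ce^{-a|x|},\qquad|\Psi(x)-\psi_c(x)|\leq C\mu e^{-a|x|}.
\end{equation}
On the whole of $L^2$ define the bounded operators
\[
D_jv:=\frac{v(\cdot+\mu e_j)-v}\mu,\qquad
\Delta_\mu:=-\sum_jD_j^*D_j,\qquad
L_\mu:=-\Delta_\mu+\omega-f'(\Psi).
\]
The last two are symmetric and preserve $\E_\mu$, where $\Delta_\mu$ acts
as $\mu^{-2}\Delta_1$. For $v\in\E_\mu$ one has
$\nqmu v^2=\norma v^2+\sum_j\norma{D_jv}^2$, and
\begin{equation}
\label{inverse}
\norma v_\infty\leq\mu^{-n/2}\norma v,\qquad
\nqmu v\leq3\mu^{-1}\norma v .
\end{equation}

We look for $\psi=\Psi+v$ and $\lambda=-\omega-\nu$, with $z=(v,\nu)$ in
the Hilbert space $X:=\E_\mu\oplus\RR$. Problem \eqref{lagrange} becomes
\[
F(z):=\Big((-\Delta_\mu+\omega+\nu)(\Psi+v)-f(\Psi+v),\
\tfrac12\norma{\Psi+v}^2-\tfrac12\Big)=0 .
\]
This map has the form \eqref{e.F}, with
\begin{align*}
F_0&=\big(r,\ \tfrac12\norma\Psi^2-\tfrac12\big),\qquad
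r:=(-\Delta_\mu+\omega)\Psi-f(\Psi),\\
Az&=\big(L_\mu v+\nu\Psi,\ \inter{\Psi,v}\big),\\
R(z)&=\big(\nu v-[f(\Psi+v)-f(\Psi)-f'(\Psi)v],\ \tfrac12\norma v^2\big).
\end{align*}

\begin{lemma}
\label{l.res}
One has $\norma{F_0}\leq C\mu^2$.
\end{lemma}

\begin{proof}
By \eqref{lagrange.c} and Taylor's formula,
\begin{equation}
\label{e.r}
r_\bl=(\Delta\psi_c-\Delta_\mu\psi_c)(x_\bl)=
-\frac{\mu^2}{12}\sum_j\partial_j^4\psi_c(x_\bl+\theta_{\bl,j}\,\mu e_j),
\qquad|\theta_{\bl,j}|\leq1 .
\end{equation}
Thus $|r(x)|\leq C\mu^2e^{-a|x|}$ by \eqref{decay}. Next expand $\psi_c^2$
about $x_\bl$. The linear term has zero integral over $T_\bl$, so
\[
\big|1-\norma\Psi^2\big|\leq
\sum_\bl\Big|\int_{T_\bl}\big(\psi_c^2-\psi_c^2(x_\bl)\big)\Big|
\leq C\mu^2\int_{\RR^n}e^{-a|x|}dx .\qedhere
\]
\end{proof}

\subsection{The linear estimate.}

\begin{lemma}
\label{l.lin}
There is a constant $K$ such that, for all sufficiently small $\mu$, the
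operator $A$ is an isomorphism of $X$ and $\norma{A^{-1}}\leq K$.
\end{lemma}

\begin{proof}
Since $A$ is bounded and symmetric, it is enough to prove that
$\norma z\leq K\norma{Az}$. If this fails, there are a sequence
$\mu\to0$ and pairs $(v_\mu,\nu_\mu)\in\E_\mu\oplus\RR$ with
\begin{equation}
\label{absurd}
\norma{v_\mu}^2+\nu_\mu^2=1,\qquad
\norma{L_\mu v_\mu+\nu_\mu\Psi}\to0,\qquad\inter{\Psi,v_\mu}\to0 .
\end{equation}
Along a subsequence $\nu_\mu\to\nu_*$, and $v_\mu$ converges weakly in
$L^2$ to an even function $v_*$.

{\it The limit is zero.} By \eqref{e.Psi} and Taylor's formula,
$\Psi\to\psi_c$ and $L_\mu\phi\to L\phi$ in $L^2$, for every
$\phi\in C_c^\infty(\RR^n)$. Since
$\inter{L_\mu v_\mu,\phi}=\inter{v_\mu,L_\mu\phi}$, we obtain from
\eqref{absurd}
\[
Lv_*+\nu_*\psi_c=0\ \text{ as distributions},\qquad
\inter{\psi_c,v_*}=0 .
\]
The first equation gives $\Delta v_*\in L^2$, so $v_*\in H^2$. By
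\eqref{scaling} and the injectivity of $L$ on even functions,
$v_*=\frac{\nu_*}{2\omega}S$. As $\inter{\psi_c,S}\neq0$, the second
equation forces $\nu_*=0$, and then $v_*=0$.

{\it The convergence is strong.} The scalar product of
$L_\mu v_\mu+\nu_\mu\Psi$ with $v_\mu$ gives
\begin{equation}
\label{energy}
\sum_j\norma{D_jv_\mu}^2+\omega\norma{v_\mu}^2=
\int_{\RR^n}f'(\Psi)v_\mu^2+o(1).
\end{equation}
In particular $\norma{D_jv_\mu}\leq C$. If $v\in\E_\mu$ and $0\leq t\leq1$,
the difference $v(\cdot+t\mu e_j)-v$ equals the step function $\mu D_jv$ on
a fraction $t$ of each cube and vanishes on the rest. Its norm is
therefore $\sqrt t\,\mu\norma{D_jv}$. Splitting a length $h>0$ into whole
steps and a remainder, we find
\[
\norma{v_\mu(\cdot\pm he_j)-v_\mu}\leq
(h+\sqrt{\mu h})\norma{D_jv_\mu}\leq C(h+\sqrt h).
\]
By the Kolmogorov-Riesz theorem \cite[Theorem 4.26]{Bre11}, a bounded
family in $L^2(\RR^n)$ on which $\norma{v(\cdot+y)-v}\to0$ uniformly as
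$y\to0$ is relatively compact in $L^2$ of every ball. Hence $v_\mu\to0$ in
$L^2_{\rm loc}$. Since $0\leq f'(\Psi)\leq Ce^{-a|x|}$ and
$\norma{v_\mu}\leq1$, the right hand side of \eqref{energy} tends to
zero. So $\norma{v_\mu}^2+\nu_\mu^2\to0$, contrary to \eqref{absurd}.
\end{proof}

\subsection{Proof of Theorem \ref{main.theo}.}

Assumption i is Lemma \ref{l.lin}. To check ii, take $0<\delta\leq1$ and
set
\[
\U:=\{z=(v,\nu)\in X:\ \norma z\leq\delta,\ \norma v_\infty\leq\delta\}.
\]
Because $2p\geq1$, the function $f'$ is Lipschitz on bounded intervals.
Hence the derivative of $s\mapsto f(\Psi_\bl+s)-f(\Psi_\bl)-f'(\Psi_\bl)s$ is
at most $C\delta$ in modulus for $|s|\leq\delta$, uniformly in $\bl$. The
other two terms of $R$, namely $\nu v$ and $\frac12\norma v^2$, have
Lipschitz constant at most $2\delta$ on $\U$. So $R$ has Lipschitz
constant $C\delta$ on $\U$, and we fix $\delta$, independently of $\mu$,
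so that $C\delta\leq1/(2K)$. By Lemma \ref{l.res} and \eqref{inverse},
every $z\in B$ satisfies $\norma z\leq C\mu^2$ and
$\norma v_\infty\leq C\mu^{2-n/2}$. Thus $B\subset\U$ for small $\mu$.

Theorem \ref{t.a.1} now gives a real solution $\psi^\sigma=\Psi+v\in\E_\mu$,
$\lambda^\sigma=-\omega-\nu$ of \eqref{lagrange}, with
\begin{equation}
\label{e.L2}
\norma v+|\nu|\leq C\mu^2 .
\end{equation}
By \eqref{inverse} we have $\nqmu v\leq C\mu$ and
$\norma v_\infty\leq C\mu^{2-\frac n2}\leq C\mu^{\frac32-\frac n2}$, which
proves \eqref{est}.

Finally, suppose that $\psi^{\sigma'}_\bl=\psi^\sigma_{\bl+{\bf m}}$ for all
$\bl$, with $\sigma\neq\sigma'$ and ${\bf m}\in\ZZ^n$. Composing the two
reflections shows that this sequence has the period
$2(\sigma-\sigma'+{\bf m})\neq0$. This is incompatible with $N_d=1$.\qed

\subsection{Proof of Proposition \ref{p.sharp}.}

Take any family as in Theorem \ref{main.theo} and define $v$ and $\nu$ as
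above. By \eqref{est}, $\norma v+\norma v_\infty\to0$. The first component
of $F(z)=0$ reads
\begin{equation}
\label{e.v}
\Delta_\mu v=r+\nu(\Psi+v)+g,\qquad g:=\omega v-f(\Psi+v)+f(\Psi),
\end{equation}
and $|g|\leq C|v|$ pointwise.

{\it Uniqueness.} Take the scalar product of \eqref{e.v} with $\Psi$. The
function $\Delta_\mu\Psi=\omega\Psi-f(\Psi)-r$ is bounded in $L^2$ and
$\inter{\Psi+v,\Psi}\to1$, so $\nu\to0$. For small $\mu$ the pair $(v,\nu)$
is therefore the unique zero of $F$ in $\U$, and \eqref{e.L2} holds.

{\it Upper bounds.} By \eqref{e.L2}, \eqref{e.v} and Lemma \ref{l.res},
the function $w:=(1-\Delta_\mu)v$ satisfies $\norma w\leq C\mu^2$. Hence
$\nqmu v^2=\inter{v,w}\leq C\mu^4$. For
$\xi\in I:=[-\pi/\mu,\pi/\mu]^n$ put
$\hat v(\xi):=\mu^n\sum_\bl v_\bl e^{-\im\xi\cdot x_\bl}$. Then
$\hat w=b\,\hat v$, where
\[
b(\xi)=1+\frac4{\mu^2}\sum_j\sin^2\frac{\mu\xi_j}2\geq
1+\frac4{\pi^2}|\xi|^2 .
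\]
Fourier inversion, the Schwarz inequality and Parseval's identity give
\[
\norma v_\infty\leq C\int_I|\hat v|\leq
C\norma{1/b}_{L^2(I)}\norma w\leq C\mu^2 .
\]

{\it Lower bounds.} Suppose that $\nqmu v$ or $\norma v_\infty$ is
$o(\mu^2)$ along a sequence $\mu\to0$. Then $v/\mu^2$ and $g/\mu^2$ tend to
zero in $L^2_{\rm loc}$, and by \eqref{e.L2} we may assume that
$\nu/\mu^2\to\kappa\in\RR$. Divide \eqref{e.v} by $\mu^2$ and pass to the
limit in the sense of distributions, using \eqref{e.r}. The result is
$\sum_j\partial_j^4\psi_c=12\kappa\psi_c$. The Fourier transform of
$\psi_c\in L^2$ must then vanish outside the null set
$\{\sum_j\xi_j^4=12\kappa\}$, which contradicts $\norma{\psi_c}=1$.\qed


\begin{thebibliography}{CGNT07}

\bibitem[BCC03]{BCC03}
P.~W. Bates, X.~Chen, and A.~Chmaj, \emph{Traveling waves of bistable
  dynamics on a lattice}, SIAM J. Math. Anal. \textbf{35} (2003),
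  520--546.

\bibitem[BF19]{BF19}
J.~Bernier and E.~Faou, \emph{Existence and stability of traveling waves
  for discrete nonlinear Schr\"odinger equations over long times}, SIAM
  J. Math. Anal. \textbf{51} (2019), 1607--1656; arXiv:1805.03578.

\bibitem[BFG13]{BFG13}
D.~Bambusi, E.~Faou, and B.~Gr\'ebert, \emph{Existence and stability of
  ground states for fully discrete approximations of the nonlinear
  Schr\"odinger equation}, Numer. Math. \textbf{123} (2013), 461--492.

\bibitem[BP10]{BP10}
D.~Bambusi and T.~Penati, \emph{Continuous approximation of breathers in
  one and two dimensional DNLS lattices}, Nonlinearity \textbf{23}
  (2010), 143--157; arXiv:0909.1942.

\bibitem[Bre11]{Bre11}
H.~Brezis, \emph{Functional analysis, Sobolev spaces and partial
  differential equations}, Springer, New York, 2011.

\bibitem[Caz03]{Caz03}
T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture
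  Notes in Mathematics, vol.~10, Amer. Math. Soc., Providence, 2003.

\bibitem[CGNT07]{CGNT07}
S.-M. Chang, S.~Gustafson, K.~Nakanishi, and T.-P. Tsai, \emph{Spectra of
  linearized operators for NLS solitary waves}, SIAM J. Math. Anal.
  \textbf{39} (2007), 1070--1111; arXiv:math/0611483.

\bibitem[Cha14]{Cha14}
S.~Chatterjee, \emph{Invariant measures and the soliton resolution
  conjecture}, Comm. Pure Appl. Math. \textbf{67} (2014), 1737--1842;
  arXiv:1203.4027.

\bibitem[EGH00]{EGH00}
R.~Eymard, T.~Gallou\"et, and R.~Herbin, \emph{Finite volume methods},
  Handbook of Numerical Analysis, vol.~VII, North-Holland, Amsterdam,
  2000, pp.~713--1020.

\bibitem[Her11]{Her11}
M.~Herrmann, \emph{Homoclinic standing waves in focusing DNLS equations},
  Discrete Contin. Dyn. Syst. \textbf{31} (2011), 737--752.

\bibitem[JW16]{JW16}
M.~Jenkinson and M.~I. Weinstein, \emph{Onsite and offsite bound states
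  of the discrete nonlinear Schr\"odinger equation and the
  Peierls-Nabarro barrier}, Nonlinearity \textbf{29} (2016), 27--86;
  arXiv:1405.3892.

\bibitem[Kel75]{Kel75}
H.~B. Keller, \emph{Approximation methods for nonlinear problems with
  application to two-point boundary value problems}, Math. Comp.
  \textbf{29} (1975), 464--474.

\bibitem[Kwo89]{Kwo89}
M.~K. Kwong, \emph{Uniqueness of positive solutions of
  $\Delta u-u+u^p=0$ in $\RR^n$}, Arch. Rational Mech. Anal.
  \textbf{105} (1989), 243--266.

\bibitem[Str64]{Str64}
G.~Strang, \emph{Accurate partial difference methods. II. Non-linear
  problems}, Numer. Math. \textbf{6} (1964), 37--46.

\bibitem[Wei85]{Wei85}
M.~I. Weinstein, \emph{Modulational stability of ground states of
  nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16}
  (1985), 472--491.

\bibitem[Wei99]{Wei99}
M.~I. Weinstein, \emph{Excitation thresholds for nonlinear localized
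  modes on lattices}, Nonlinearity \textbf{12} (1999), 673--691.

\end{thebibliography}

\end{document}
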